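\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\title{Bando-Futaki Invariants on Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\begin{abstract}
All Bando-Futaki invariants are computed on every reduced complete
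intersection in $\CP^n$, with no condition on the degrees or the
singularities. Below the codimension of the singular locus they depend
only on the degrees and weights of the equations. From that codimension
on there is a further term, which begins with Milnor numbers.
K\"ahler-Einstein complete intersections with nonzero higher invariants
are constructed whenever two of the degrees differ. In contrast, the
invariants below that codimension are proved to be multiples of the
Futaki invariant when the number of equations is fixed and the singular
locus has dimension less than a constant times $\sqrt{n/\log n}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Futaki invariant \cite{F1} is a character of the Lie algebra of
holomorphic vector fields on a Fano manifold, and it vanishes when there
is a K\"ahler-Einstein metric. Bando \cite{Ba} attached a similar
character $\F_q$ to the $q$-th Chern form. It vanishes when that form is
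harmonic. Ding and Tian \cite{DT} extended the Futaki invariant to
singular varieties. For complete intersections the singular case is the
one that matters: apart from linear spaces and quadrics, smooth complete
intersections of dimension at least two have no nonzero holomorphic
vector fields \cite{Be}.

Closed formulas are known in two cases. For $q=1$, Lu \cite{Lu} and Yotov
\cite{Yo} treated complete intersections; see also \cite{PS,AD}. For
general $q$, C.-J. Liu \cite{Liu} treated Fano hypersurfaces and proposed
complete intersections as the next case. Pingali \cite{Pi} shortened her
proof. On smooth projective manifolds, Westrich \cite{We} expressed the
corresponding energy functionals through discriminants.

This paper computes $\F_q$ for all $q$ on all reduced complete
intersections. It then examines the observation in \cite[Remark 1.1]{Liu}
that K-semistability makes all the invariants of a hypersurface vanish.

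Let $M\subset\CP^n=\PP(V)$ be a reduced complete intersection of
multidegree $(d_1,\dots,d_r)$, dimension $m=n-r\geq1$ and degree
$D=d_1\cdots d_r$. Let $p$ be the codimension of $\Sing M$ in $M$, with
$p=\infty$ if $M$ is smooth. Let
$X=\sum A_{jk}Z_k\,\partial/\partial Z_j$ be tangent to $M$. By putting
the action of $X$ on the minimal generators of the ideal in triangular
form, we can choose equations $F_i$ of degree $d_i$ with
\[
XF_i\equiv\kappa_iF_i\pmod{F_1,\dots,F_{i-1}},\qquad \kappa_i\in\mathbb C.
\]
Let $\omega$ be the restriction of $\ii\partial\dbar\log|Z|^2$ to $M$, and
let $c_q(\omega)$ be its Chern forms on $M_\reg$. Put $u=X\log|Z|^2$, so
that $i(X)\omega=\ii\dbar u$. Let $\bar u=D^{-1}\int_Mu\,\omega^m$ be the
mean of $u$.

\begin{definition}\label{def}
For $1\leq q\leq m$, the $q$-th Bando-Futaki invariant is
\[
\F_q(X)=-(m+1-q)\int_{M_\reg}(u-\bar u)\,c_q(\omega)\wedge\omega^{m-q}.
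\]
\end{definition}

The integral converges, and it depends only on the K\"ahler class
(Lemma \ref{nash}). For smooth $M$, write
$c_q(\omega)-Hc_q(\omega)=\ii\partial\dbar f_q$, where $H$ is the harmonic
projection. Since $Hc_q(\omega)\wedge\omega^{m-q}$ is a constant multiple
of $\omega^m$, integration by parts identifies $\F_q(X)$ with Bando's
integral $\int_ML_Xf_q\wedge\omega^{m+1-q}$.

Define the \emph{normalized weights}
\[
\rho_i=\frac{\kappa_i}{d_i}+\frac1{m+1}\Big(\sum_{j=1}^r\frac{\kappa_j}{d_j}-\tr A\Big).
\]
They do not change when a scalar matrix is added to $A$. We write $[t^k]$
for the coefficient of $t^k$ in a power series.

\begin{theorem}\label{main}
For every reduced complete intersection $M$ and every $1\leq q\leq m$,
\begin{equation}\label{formula}
\F_q(X)=-D\,[t^{q-1}]\left(\frac{(1+t)^n}{\prod_{j}(1+d_jt)}
\sum_{i=1}^r\frac{(d_i-1)\rho_i}{1+d_it}\right)+\Sq_q(X),
\end{equation}
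where $\Sq_q(X)$ is the intersection number \eqref{Sq}, supported over
$\Sing M$. It satisfies $\Sq_q=0$ for $q<p$, and, if $M$ is singular,
\begin{equation}\label{Sp}
\Sq_p(X)=(-1)^p(m+1-p)\sum_W(\mu_W+\mu_W')\int_W(u-\bar u)\,\omega^{m-p}.
\end{equation}
Here $W$ runs over the components of $\Sing M$ of codimension $p$. The
number $\mu_W$ is the Milnor number of a general $p$-dimensional linear
section of $M$ at a point where it meets $W$, and $\mu_W'$ is the Milnor
number of a general hyperplane section of that germ.
\end{theorem}

For isolated singularities $p=m$, so \eqref{formula} and \eqref{Sp}
determine every invariant from the weights and the Milnor numbers. For
normal $M$ and $q=1$ we recover Lu's formula,
$\F_1=-D\sum(d_i-1)\rho_i$. For $r=1$ we obtain the following.

\begin{corollary}[C.-J. Liu \cite{Liu}]\label{liu}
If $M$ is a hypersurface of degree $d$, $\tr A=0$ and $q<p$, then
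\[
\F_q(X)=-\frac{(d-1)(n+1)}{n}\sum_{j=0}^{q-1}(-d)^j(j+1)\binom n{q-j-1}\kappa .
\]
\end{corollary}

In \cite{Liu} the K\"ahler form is $(n+1-d)\omega$, which multiplies this
by $(n+1-d)^{n-q}$. The restriction $q<p$ cannot be dropped; see
Remark \ref{potential} and Examples \ref{surface} and \ref{fourfold}.

The proof of Theorem \ref{main} has three steps. We first write $\F_q$ as
an equivariant Chern number of the Nash blow-up of $M$. For manifolds this
point of view is due to Futaki and Morita \cite{FM,F2}. We then compare
the Nash tangent bundle with the virtual tangent bundle by blowing up the
Jacobian scheme in the projectivized conormal bundle. This is an
equivariant form of a construction used for Buchsbaum-Rim multiplicities
\cite{KT} and Milnor classes \cite{CMS}. Finally, the Chern numbers of the
virtual bundle are read from a power series.

Suppose that $M$ is a K-semistable Fano variety. Then $\F_1=0$. Indeed,
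$\F_1(X)$ depends only on the semisimple part of $A$, and on one-parameter
subgroups it is a nonzero multiple of the Donaldson-Futaki invariant
\cite{AD}. If all the $d_i$ are equal, \eqref{formula} then gives $\F_q=0$
for all $q<p$. With two different degrees the conclusion fails, even when
$p$ is large.

\begin{theorem}\label{KE}
Let $d_1,\dots,d_r\geq2$ take $s\geq2$ distinct values, and let $k>s$.
There is a normal Fano complete intersection of this multidegree, with
$m+1=k\sum(d_i-1)$ and $p\geq k$, which is K\"ahler-Einstein and
K-polystable. On it $\F_1=0$, while $\F_2,\dots,\F_s$ are linearly
independent.
\end{theorem}

The number $s-1$ of independent invariants is the largest possible in the
range $q<p$, by Corollary \ref{span}. The closest earlier example is the
K\"ahler-Einstein toric manifold of Ono, Sano and Yotsutani \cite{OSY}, on
which Futaki's obstructions to asymptotic Chow semistability do not
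vanish.

The varieties in Theorem \ref{KE} have singular loci of large dimension.
When the singular locus is small, the equations are forced to share one
weight, and a complete intersection behaves like a hypersurface.

\begin{theorem}\label{rigid}
Suppose that $r\geq2$, that all $d_i\geq2$, and that some $d_i\geq3$. Let
$\sigma=\dim\Sing M$, with $\sigma=-1$ if $M$ is smooth. If
\[
n+1>160\,(\sigma+r)^2\log_2(4n+4),
\]
then $\rho_1=\dots=\rho_r$ for every $X$. Hence each $\F_q$ with $q<p$ is
a constant multiple of $\F_1$, and it vanishes if $M$ is a K-semistable
Fano variety.
\end{theorem}

The bound does not involve the degrees. Among such bounds it is optimal up
to the logarithm.

\begin{theorem}\label{sharp}
For each integer $K\geq6$ and $n+1=2K^2$, there are a normal complete
intersection $M\subset\CP^n$ of type $(2,d)$ with $d\geq3$ and a vector
field $X$ such that $\dim\Sing M\leq10K$ and $\rho_1\neq\rho_2$.
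\end{theorem}

We do not know whether the logarithm can be removed. Also, $d$ is very
large in Theorem \ref{sharp}, so a better bound may hold for fixed degrees
or for Fano varieties. Theorems \ref{KE}, \ref{rigid} and \ref{sharp} are
proved in Section 3, Section 4 and the Appendix.

\section{Bando-Futaki invariants}
\subsection{Equivariant Forms}
We use the formalism of Bott \cite{Bo}; see also \cite{KL}. Let $Y$ be a
compact complex manifold with a holomorphic vector field $X$, and put
$\dbar_X=\ii\dbar-i(X)$. The integral of a form of mixed degree is that of
its top part. Thus $\int_Y\dbar_X\eta=0$ for every $\eta$.

An \emph{$X$-bundle} is a holomorphic vector bundle $G$ with a lift $L_X$
of $X$ to its local holomorphic sections. Let $\nabla$ be a
$(1,0)$-connection on $G$ and let $\Theta=\ii[\dbar,\nabla]$. Then
$\Theta+L_X-\nabla_X$ is $\dbar_X$-closed, and it changes by $\dbar_Xa$
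when $\nabla$ changes by $a$. So
\[
c^X(G)=\det(1+\Theta+L_X-\nabla_X)
\]
is $\dbar_X$-closed, and its class does not depend on $\nabla$. Choosing a
connection that preserves an invariant subbundle gives the Whitney
formula.

We give $\Theta+L_X-\nabla_X$ degree one and write $\{\cdot\}_k$ for the
part of degree $k$. In the integral of a product of degree $\dim Y+1$,
exactly one factor contributes its function part. Integrals over singular
varieties are taken over their regular parts. They can be computed on an
equivariant resolution, where the rules above apply.

On $\CP^n$ we have $h:=c_1^X(\OO(1))=\omega+u$. On the trivial bundle $V$
we have $L_X-\nabla_X=-A$. The Euler sequence therefore gives
\[
c^X(T\CP^n)=\det(1+h-A).
\]

\begin{lemma}\label{rules}
Let $Y$ map equivariantly to $\CP^n$, and let $\alpha$ be
$\dbar_X$-closed on $Y$.

{\rm(a)} If $f\neq0$ is a section of a line $X$-bundle $G$ and
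$L_Xf=\kappa f$, then
$\int_{\operatorname{div}f}\alpha=\int_Y(c_1^X(G)-\kappa)\alpha$.

{\rm(b)} Let $G$ be an $X$-bundle of rank $r$, let $\PP(G)$ be its bundle
of lines, and let $\xi=c_1^X(\OO_{\PP(G)}(1))$. Then
\[
\int_{\PP(G)}\Big\{\frac{\alpha}{1+h+\xi}\Big\}_{k+r-1}
=(-1)^{r-1}\int_Y\Big\{\frac{\alpha}{c^X(G^*(1))}\Big\}_k .
\]
\end{lemma}
\begin{proof}
(a) Choose a Hermitian metric. By the Poincar\'e-Lelong formula,
\[
\dbar_X\,\partial\log|f|^2=c_1^X(G)-\kappa-[\operatorname{div}f]
\]
as currents. Multiply by $\alpha$ and integrate.

(b) Let $G'$ be the kernel of $G^*(1)\to\OO_{\PP(G)}(1)\otimes\OO(1)$. Then
$(1+h+\xi)^{-1}$ is cohomologous to $c^X(G')/c^X(G^*(1))$. The bundle $G'$
has rank $r-1$ and restricts to $\Omega^1_{\CP^{r-1}}(1)$ on each fiber.
So the fiber integral of $c^X(G')$ is the constant $(-1)^{r-1}$.
\end{proof}

Applying (a) to $F_1,\dots,F_r$ in turn, and using
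$\int_{\CP^n}h^{n+1}=\tr A$, we get
\[
(m+1)D\bar u=\int_Mh^{m+1}=\int_{\CP^n}h^{m+1}\prod_i(d_ih-\kappa_i)
=D\Big(\tr A-\sum_i\frac{\kappa_i}{d_i}\Big).
\]
Hence $\rho_i=\kappa_i/d_i-\bar u$. Until the end of the proof of Theorem
\ref{main} we replace $A$ by $A-\bar uI$. Then
\begin{equation}\label{normal}
\bar u=0,\qquad\int_Mh^{m+1}=0,\qquad\kappa_i=d_i\rho_i,\qquad\tr A=\sum_i\rho_i .
\end{equation}

\subsection{Chern Forms on Complete Intersections}
Let $\widehat M$ be an equivariant resolution of the Nash blow-up of $M$,
that is, of the closure of $\{T_xM:x\in M_\reg\}$ in the Grassmann bundle
of $T\CP^n$. The tangent bundle of $M_\reg$ extends to an $X$-subbundle
$\widehat T$ of the pull-back of $T\CP^n$ to $\widehat M$. With the
induced metric on $\widehat T$, the forms $c_q(\omega)$ extend smoothly to
$\widehat M$. In particular, the integral in Definition \ref{def}
converges.

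\begin{lemma}\label{nash}
We have $\F_q(X)=-\int_{\widehat M}c_q^X(\widehat T)\,h^{m+1-q}$. In
particular, $\F_q$ is unchanged if the Fubini-Study form is replaced by a
cohomologous K\"ahler form.
\end{lemma}
\begin{proof}
On $M_\reg$ we have $L_X-\nabla_X=-\nabla X$. Let $\tilde P^q$ be the
polarization of the $q$-th elementary invariant polynomial. The top part
of the integrand is
\[
(m+1-q)\,u\,c_q(\omega)\wedge\omega^{m-q}
-q\tilde P^q(\nabla X,\Theta,\dots,\Theta)\wedge\omega^{m+1-q}.
\]
Put $\alpha=\ii\partial\dbar u$. We use the following pointwise identity,
which is also the key to the corresponding step in \cite{Liu}:
\begin{equation}\label{kahler}
q\tilde P^q(\nabla X,\Theta,\dots,\Theta)\wedge\omega^{m+1-q}
=(m+1-q)\,\alpha\wedge c_{q-1}(\omega)\wedge\omega^{m-q}.
\end{equation}
To prove it, identify endomorphisms with $(1,1)$-forms by the metric. Then
$\nabla X$ becomes $\alpha$, and
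\[
\tilde P^q(\beta_1,\dots,\beta_q)\,\omega^m
=\binom mq\beta_1\wedge\dots\wedge\beta_q\wedge\omega^{m-q}.
\]
The curvature becomes an element $R$ of
$\Lambda^{1,1}\otimes\Lambda^{1,1}$, which is symmetric because the metric
is K\"ahler. After tensoring on the left with $\omega^m$, the two sides of
\eqref{kahler} are
\begin{gather*}
q\binom mq\,(\alpha\omega^{m-q}\otimes\omega^{m+1-q})R^{q-1},\\
(m+1-q)\binom m{q-1}(\omega^{m+1-q}\otimes\alpha\omega^{m-q})R^{q-1}.
\end{gather*}
The two constants are equal, and exchanging the tensor factors acts
trivially on the line $\Lambda^{m,m}\otimes\Lambda^{m,m}$. This proves
\eqref{kahler}.

The right side of \eqref{kahler} is a smooth exact form on $\widehat M$,
so its integral is zero. The argument applies to any K\"ahler form in the
class, and the resulting Chern number does not depend on the metrics.
\end{proof}

Let $\mathcal I$ be the ideal sheaf of $M$, and let
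$\E=(\mathcal I/\mathcal I^2)(1)\cong\bigoplus\OO_M(1-d_i)$. The $F_i$
give $\E$ an invariant filtration, so
\[
c^X(\E^*(1))=\prod_i(1+d_ih-\kappa_i).
\]
The Jacobian map $\E\to V^*$, $y\mapsto\sum y_i\,dF_i$, is equivariant,
and it is injective on the fibers exactly over $M_\reg$. It defines a
rational map $\PP(\E)\dashrightarrow\PP(V^*)$ whose base scheme lies over
$\Sing M$. Let $\widetilde Y$ be the blow-up of this base scheme and $E$
the exceptional divisor. Let $\zeta$ and $\gamma$ be the pull-backs to
$\widetilde Y$ of $c_1^X(\OO_{\PP(\E)}(1))$ and
$c_1^X(\OO_{\PP(V^*)}(1))$. With the normalization \eqref{normal}, define
\begin{equation}\label{Sq}
\Sq_q(X)=(-1)^r\int_Eh^{m+1-q}
\left\{\frac{\det(1+h-A)}{(1+h+\zeta)(1+h+\gamma)}\right\}_{q+r-2}.
\end{equation}

\begin{lemma}\label{compare}
For $1\leq q\leq m$,
\[
\F_q(X)=-\int_Mh^{m+1-q}\left\{\frac{\det(1+h-A)}{\prod_i(1+d_ih-\kappa_i)}\right\}_q+\Sq_q(X).
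\]
\end{lemma}
\begin{proof}
Put $\alpha=h^{m+1-q}\det(1+h-A)$. Apply Lemma \ref{rules}(b) to $\E$, and
also to the subbundle $G=(T\CP^n/\widehat T)^*(1)$ of $V^*$ on
$\widehat M$. Over $M_\reg$, both projective bundles coincide with
$\widetilde Y$, and their classes $\xi$ are $\zeta$ and $\gamma$. By the
Whitney formula, $c^X(\widehat T)=\det(1+h-A)/c^X(G^*(1))$. Therefore
\begin{multline*}
\int_{\widehat M}c_q^X(\widehat T)h^{m+1-q}
-\int_M\Big\{\frac{\alpha}{c^X(\E^*(1))}\Big\}_{m+1}\\
=(-1)^{r-1}\int_{\widetilde Y}
\Big\{\frac{(\zeta-\gamma)\,\alpha}{(1+h+\zeta)(1+h+\gamma)}\Big\}_{m+r}.
\end{multline*}
The Jacobian map is an invariant section of
$\OO_{\PP(\E)}(1)\otimes\OO_{\PP(V^*)}(-1)$ on $\widetilde Y$, with
divisor $E$. By Lemma \ref{rules}(a), the right side is $-\Sq_q(X)$. Now
use Lemma \ref{nash}.
\end{proof}

\begin{lemma}\label{leading}
We have $\Sq_q=0$ for $q<p$, and $\Sq_p$ is given by \eqref{Sp}.
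\end{lemma}
\begin{proof}
The divisor $E$ has dimension $m+r-2$, and the integrand in \eqref{Sq} has
degree $m+r-1$. So every term of its top part contains $\omega^{m-q}$. As
$E$ lies over $\Sing M$, we have $\omega^k=0$ on $E$ for $k>m-p$. This
proves the first claim.

For $q=p$, the function part must come from $h^{m+1-p}$, and the braces
can contribute no further $\omega$. Integrating along the fibers gives
\[
\Sq_p(X)=(-1)^p(m+1-p)\sum_We_W\int_Wu\,\omega^{m-p},
\]
where $e_W$ is the coefficient of $W$ in the image in $M$ of the ordinary
cycle class $\sum_{a+b=r+p-2}\zeta^a\gamma^b\cap[E]$.

It remains to see that $e_W=\mu_W+\mu'_W$. This number is the local term
of the Teissier-Pl\"ucker formula \cite{Kl}, and we recall the argument.
Take a general subspace $\Lambda\subset V^*$ of dimension $m+2-p$, so that
$V^*/\Lambda$ has dimension $r+p-1$. Let $\Delta\subset M$ be the scheme
defined by the maximal minors of $\E\to V^*/\Lambda$. It has pure
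codimension $p$. Since $M$ is Cohen-Macaulay, so is $\Delta$, and
$[\Delta]$ is the image of the localized top Chern class of the
corresponding section of $\OO_{\PP(\E)}(1)^{r+p-1}$
\cite[Theorem 14.4]{Fu}.

On $\widetilde Y$ this section is the equation of $E$ times a general
section $s'$ of $\OO_{\PP(V^*)}(1)^{r+p-1}$. By the residual formula
\cite[Example 14.1.4]{Fu}, the localized class is
$[s'=0]+\sum\zeta^a\gamma^b\cap[E]$. No component of $\{s'=0\}$ lies in
$E$. Hence $e_W$ is the multiplicity of $\Delta$ along $W$.

Cut $M$ by $m-p$ general forms of $\Lambda$, and let $x$ be a point of $W$
on this section. The quotient of the two remaining forms of $\Lambda$ is a
general affine linear function $\ell$. Near $x$, the section of $\Delta$
is defined by the maximal minors of the Jacobian matrix of
$(F_1,\dots,F_r,\ell)$ on the cutting linear space. Its length is $e_W$.
By the L\^e-Greuel formula \cite{Le,Gr}, this length is the sum of the
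Milnor numbers of the section and of its intersection with
$\{\ell=\ell(x)\}$.
\end{proof}

\subsection{Computation of the Bando-Futaki invariants}
\begin{proof}[Proof of Theorem \ref{main}]
In the integral of Lemma \ref{compare}, terms of order two or more in $A$
and the $\kappa_i$ contribute nothing. Modulo such terms, \eqref{normal}
gives
\begin{align*}
\frac{\det(1+h-A)}{\prod_i(1+d_ih-\kappa_i)}
&=\frac{(1+h)^{n+1}}{\prod_j(1+d_jh)}
\Big(1+\sum_i\rho_i\Big(\frac{d_i}{1+d_ih}-\frac1{1+h}\Big)\Big)\\
&=\frac{(1+h)^{n+1}}{\prod_j(1+d_jh)}
+\frac{(1+h)^n}{\prod_j(1+d_jh)}\sum_i\frac{(d_i-1)\rho_i}{1+d_ih}.
\end{align*}
The first summand contributes a multiple of $\int_Mh^{m+1}=0$. The second
contributes its coefficient of $h^{q-1}$ times $\int_Mh^m=D$. This proves
\eqref{formula}, and Lemma \ref{leading} gives the rest.
\end{proof}

\begin{corollary}\label{span}
Let $e_1,\dots,e_s$ be the distinct values $\geq2$ among the $d_i$, and
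put $R_a=\sum_{d_i=e_a}\rho_i$. Suppose that $s<p$ and $s\leq m$. Then
$(\F_1,\dots,\F_s)$ is obtained from $(R_1,\dots,R_s)$ by an invertible
linear map. Every $\F_q$ with $q<p$ is a linear combination of
$\F_1,\dots,\F_s$.
\end{corollary}
\begin{proof}
The series $(1+t)^n/\prod(1+d_jt)$ has constant term $1$. So for $q<p$,
the invariants $\F_1,\dots,\F_q$ are an invertible triangular transform of
the sums $\sum_a(e_a-1)(-e_a)^jR_a$, $0\leq j<q$. The Vandermonde matrix
of the $e_a$ is invertible.
\end{proof}

\begin{remark}\label{potential}
For a hypersurface, \cite{Liu} uses an explicit potential $f_q=\xi g_q$.
Here $\xi=\log(|dF|^2/|Z|^{2d-2})$, and $g_q$ is a polynomial in $\omega$
and $\ii\partial\dbar\xi$ on $M_\reg$ with leading term
$(-1)^q(\ii\partial\dbar\xi)^{q-1}$. If $M$ is singular, the current
$\ii\partial\dbar f_q$ on $\widetilde Y$ contains the extra term
$[E]\wedge g_q$. For $q=p$, its contribution to Bando's integral is
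$-\Sq_p$. So the expression in Corollary \ref{liu} is the value for this
singular potential, and it differs by $\Sq_p$ from the integral of the
Chern form itself.
\end{remark}

\begin{example}\label{surface}
Take the cubic surface $Z_0Z_1^2+Z_2^2Z_3-Z_2Z_3^2=0$ of
\cite{DT,Lu,Liu}, with $A=\operatorname{diag}(-7,5,1,1)$. Then $\kappa=3$,
$\bar u=-1/3$ and $\rho=4/3$. The only singular point is a $D_4$ point,
where $\mu+\mu'=4+2$ and $u-\bar u=-20/3$. Hence $\F_1=-8$ and
$\F_2=24-40=-16$.
\end{example}

\begin{example}\label{fourfold}
Let $M\subset\CP^5$ be defined by
$F=\sum_{j=1}^4(x_0+(\sqrt{-1})^jx_1)y_j^2$. The six partial derivatives
of $F$ are orthogonal and have equal length for the unitarily invariant
inner product. So the moment map vanishes at $F$, and $F$ is GIT
polystable by the Kempf-Ness theorem. For cubic fourfolds, GIT
polystability is equivalent to K-polystability \cite{YL}.

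The singular locus consists of the line $y=0$ and a smooth quartic curve
in $x=0$. Both have transversal type $A_1$, so $p=3$ and $\mu+\mu'=2$.
Give the $x_i$ weight $2$ and the $y_j$ weight $-1$. Then
$\kappa=\bar u=\rho=0$, and \eqref{Sp} gives
\[
\F_3(X)=-2\cdot2\cdot(2\cdot1-1\cdot4)=8 .
\]
Thus $\F_p$ need not vanish on a K-polystable hypersurface.
\end{example}

\section{K\"ahler-Einstein complete intersections}
The examples are joins of hypersurfaces. The metric comes from two
standard constructions: the Calabi ansatz, and the product of Ricci-flat
K\"ahler cones.

\begin{lemma}\label{cone}
Let $Y$ be a complete intersection of dimension $l-1$ with
$-K_Y=\OO(\beta)$, $\beta>0$. Let $\Omega$ be the residue $l$-form on its
affine cone. Let $H$ be a Hermitian metric on $\OO(-1)|_{Y_\reg}$, viewed
as a function on the cone, with $\eta=\ii\partial\dbar\log H\geq0$. If
$(\sqrt{-1}\partial\dbar H^{\beta/l})^l$ is a positive constant multiple
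of $|\Omega|^2$, then $\eta$ is K\"ahler and $Ric(\eta)=\beta\eta$. The
converse holds if $Y$ is smooth.
\end{lemma}
\begin{proof}
Take local coordinates $y$ on $Y$ and a fiber coordinate $w$. Then
$H=|w|^2e^{\varphi(y)}$ and $\Omega=w^{\beta-1}f(y)\,dw\wedge dy$, with
$f$ holomorphic and nowhere zero. The complex Hessian of $H^{\beta/l}$ has
determinant
\[
(\beta/l)^{l+1}|w|^{2\beta-2}e^{\beta\varphi}\det(\varphi_{j\bar k}).
\]
So the ratio of the two volume forms is a constant multiple of
$e^{\beta\varphi}\det(\varphi_{j\bar k})/|f|^2$. This is a function on
$Y_\reg$, and $\ii\partial\dbar$ of its logarithm is
$\beta\eta-Ric(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KE}]
Put $l_i=k(d_i-1)$. Let $F_i$ be the Fermat polynomial of degree $d_i$ in
a set of $l_i+1$ variables, the $r$ sets being disjoint. Let $Y_i$ be its
projective hypersurface and $C_i$ the affine cone over $Y_i$. The cone
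over $M=\{F_1=\dots=F_r=0\}$ is $\prod C_i$. So $m+1=\sum l_i$ and
$p=\min l_i\geq k$, and $M$ is normal.

The index of $Y_i$ is $\beta_i=(k-1)(d_i-1)$, and that of $M$ is
$\beta=\sum\beta_i$. The dimensions were chosen so that
\[
\frac{\beta_1}{l_1}=\dots=\frac{\beta_r}{l_r}=\frac\beta{m+1}=\frac{k-1}k=:a .
\]
Every Fano Fermat hypersurface is K\"ahler-Einstein \cite{Ti,AGP}. Let
$H_i$ be the corresponding function on $C_i$, extended by $H_i(0)=0$, and
put
\[
H=\Big(\sum_iH_i^a\Big)^{1/a}.
\]
This is a continuous Hermitian metric on $\OO(-1)|_M$. It is smooth over
$M_\reg$, and $\log H$ is plurisubharmonic. The cone over $M_\reg$ is
$\prod(C_i\setminus0)$. There $(\sqrt{-1}\partial\dbar H^a)^{m+1}$ is a
constant multiple of the product of the forms
$(\sqrt{-1}\partial\dbar H_i^a)^{l_i}$, and the residue form is the
product of the residue forms.

By Lemma \ref{cone}, $\beta\ii\partial\dbar\log H$ is a K\"ahler-Einstein
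metric on $M_\reg$. Its potentials are bounded, so its volume is
$(-K_M)^m$. Berman's theorem \cite{Bm} states that a normal Fano variety
carrying such a metric is K-polystable. In particular $\F_1=0$.

Let $X$ act on the $i$-th set of variables by a scalar $t_i$. Then
$\kappa_i=d_it_i$, and
\[
\rho_i=t_i-\frac{\sum_j(d_j-1)t_j}{\sum_j(d_j-1)} .
\]
So $(\rho_i)$ takes every value in the hyperplane $\sum(d_i-1)\rho_i=0$.
Since $p>s$, Corollary \ref{span} shows that $\F_1,\dots,\F_s$ are
independent linear forms in $(\rho_i)\in\mathbb C^r$. The hyperplane is
the kernel of $\F_1$, so $\F_2,\dots,\F_s$ remain independent on it.
\end{proof}

\begin{example}
For $(d_1,d_2)=(2,3)$ and $k=3$ we obtain the eightfold
\[
x_0^2+\dots+x_3^2=y_0^3+\dots+y_6^3=0
\]
in $\CP^{10}$, with $p=3$. For $(t_1,t_2)=(2,-1)$ we find $\F_1=0$ and
$\F_2=-12$.
\end{example}

\section{Complete intersections with small singular locus}
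Du Plessis and Wall \cite{dPW} studied the weights of a symmetry of a
hypersurface with isolated singularities. Here we need an estimate that
allows singular loci of any dimension and several equations. The idea is
that each equation makes the set of weights almost invariant under an
affine map of the line. Two equations with different $\rho_i$ give a
semigroup of exponential growth, and a finite set cannot be almost
invariant under it. This last step is the averaging argument of Coulhon
and Saloff-Coste \cite{CS}.

Put $N=n+1$, and let $X=\sum\lambda_jZ_j\,\partial/\partial Z_j$ with real
$\lambda_j$. For $S\subset\mathbb R$, let $\nu(S)$ be the number of $j$
with $\lambda_j\in S$. For a bijection $g$ of $\mathbb R$, put
\[
\|g\|=\sum_{x\in\mathbb R}\max\{\nu(x)-\nu(gx),0\}.
\]
Then $\|gg'\|\leq\|g\|+\|g'\|$.

\begin{lemma}\label{almost}
Let $F$ be a form of degree $d\geq2$ with $XF=d\rho F$. Suppose that
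$\{dF=0\}\subset\mathbb C^N$ has dimension at most $b$, where $b\geq1$.
Then the map $\phi(x)=d\rho-(d-1)x$ satisfies $\|\phi\|\leq40b^2$.
\end{lemma}
\begin{proof}
After translating the $\lambda_j$ we may assume $\rho=0$. Put $a=d-1$. For
$S\subset\mathbb R$, let $S^*=\{-x_1-\dots-x_a:x_i\in S\}$. On the span of
the coordinate vectors with weights in $S$, the derivative
$\partial F/\partial Z_j$ vanishes identically unless $\lambda_j\in S^*$.
Counting equations, as in the usual criterion for quasi-smoothness
\cite{IF}, gives
\begin{equation}\label{hall}
\nu(S)\leq\nu(S^*)+b .
\end{equation}
Put $\delta(x)=\nu(x)-\nu(-ax)$. If $a=1$, take $S=\{\delta>0\}$ to get
$\|\phi\|\leq b$. From now on let $a\geq2$.

For $x>0$, two applications of \eqref{hall} give
\[
\nu([x,\infty))\leq\nu((-\infty,-ax])+b\leq\nu([a^2x,\infty))+2b .
\]
The same holds with the signs reversed. Hence
\begin{equation}\label{window}
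\nu([x,ax])\leq2b,\qquad\nu([-ax,-x])\leq2b\qquad(x>0).
\end{equation}

Let $\mathcal B=\{x>0:\delta(x)>0\}$. Call a tuple $(x_1,\dots,x_k)$ in
$\mathcal B$, with $k\geq2$, \emph{bad} if $x_{i+1}<x_i/a$ for all $i$ and
if $\nu(-\sum j_ix_i)>0$ for some positive integers $j_i$ with sum $a$.

We claim that at most $(2b)^{k-1}$ bad $k$-tuples begin with a given
$x_1$. Put $y_i=\sum_{l\geq i}j_lx_l$. Then
\[
x_i\leq y_i\leq ax_i,\qquad j_i=\lfloor y_i/x_i\rfloor ,
\]
the second because $y_{i+1}<x_i$. By \eqref{window} there are at most $2b$
choices for $y_1$. The pair $(y_i,x_i)$ determines $j_i$ and $y_{i+1}$,
and then \eqref{window} leaves at most $2b$ choices for $x_{i+1}$. The
last entry is forced, since $j_k=a-\sum_{i<k}j_i$ and $x_k=y_k/j_k$. This
proves the claim.

Select the elements of $\mathcal B$ independently, each with probability
$1/(10b)$. Discard a selected $x$ if some selected element lies in
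$[x/a,x)$, or if $x$ begins a bad tuple of selected elements. Given that
$x$ is selected, it is discarded with probability at most
\[
\frac15+\sum_{k\geq2}5^{1-k}<\frac12 .
\]
Let $S$ be the set that remains. Consecutive elements of $S$ have ratio
greater than $a$, and $S$ contains no bad tuple. So the only weights in
$S^*$ are of the form $-ax$ with $x\in S$. By \eqref{hall},
$\sum_{x\in S}\delta(x)\leq b$. Taking expectations,
\[
\frac1{20b}\sum_{x\in\mathcal B}\delta(x)\leq b .
\]
The negative $x$ are treated in the same way, and $\delta(0)=0$. Hence
$\|\phi\|\leq40b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that the $\rho_i$ are not all equal. The semisimple part of $A$
preserves the ideal of $M$ and has the same $\kappa_i$. So we may assume
that $A$ is diagonal and that $XF_i=\kappa_iF_i$. After renumbering,
$d_1\geq3$ and $\kappa_1/d_1\neq\kappa_2/d_2$. Replacing $A$ by its real
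or its imaginary part, we may also assume that the weights are real.

The intersection of $\{dF_i=0\}$ with the other $r-1$ hypersurfaces lies
in the singular locus of the cone over $M$, which has dimension
$\sigma+1$. So $\{dF_i=0\}$ has dimension at most $b=\sigma+r$. By Lemma
\ref{almost}, the maps $\phi_i(x)=\kappa_i-(d_i-1)x$ satisfy
$\|\phi_i\|\leq40b^2$.

The maps $g_0=\phi_1\phi_2$ and $g_1=\phi_2\phi_1$ have the same slope
$\Lambda=(d_1-1)(d_2-1)\geq2$, and
\[
g_0(x)-g_1(x)=d_2\kappa_1-d_1\kappa_2\neq0 .
\]
By uniqueness of expansions in base $\Lambda$, the $2^k$ words $w$ of
length $k$ in $g_0,g_1$ take distinct values at every $x$. Each word has
$\|w\|\leq80kb^2$. Therefore
\[
2^k(N-80kb^2)\leq\sum_w\sum_x\min\{\nu(x),\nu(wx)\}
\leq\sum_{x:\,\nu(x)>0}\ \sum_w\nu(wx)\leq N^2 .
\]
Taking $k=\lceil\log_22N\rceil$ gives $N\leq160b^2\log_24N$, contrary to
the hypothesis.

So the $\rho_i$ have a common value $\rho$. By \eqref{formula}, each
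$\F_q$ with $q<p$ is a constant multiple of $\rho$, and
$\F_1=-D\rho\sum(d_i-1)$.
\end{proof}

\section{Appendix}
We prove Theorem \ref{sharp}. Choose polynomials
$P_{k,i}\in\mathbb Z[T]$, $1\leq k,i\leq K$, one after another in
lexicographic order, so that:
\begin{enumerate}
\item[(a)] $P_{k,i}=iT^{2k}+\text{lower terms}$;
\item[(b)] $P_{k,i}(0)$ differs from all earlier constant terms, and is
divisible by the difference of any two of them;
\item[(c)] $P_{k,i}$ lies in no proper affine subspace of
$\mathbb Q[T]_{\leq2k}$ spanned by earlier polynomials.
\end{enumerate}
This is possible. The polynomials satisfying (a) and (b) are Zariski dense
in the hyperplane defined by (a). Each subspace in (c) contains a point
outside this hyperplane, so it does not contain the hyperplane.

Let $\kappa\neq0$ be an integer divisible by all differences of distinct
constant terms. Choose an integer $L>0$ with the following property:
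whenever a set of the $P_{l,i}$ affinely spans $\mathbb Q[T]_{\leq2k}$,
each $LT^j$ with $j\leq2k$ is an integer combination of that set with
coefficient sum zero. Fix these combinations. Let $B$ be a large multiple
of $L$, and put $d=B^2+1$. All estimates below are for $B\to\infty$ with
the other data fixed.

\begin{lemma}\label{digits}
Let $k<K$, and let $\mathcal P\subset\{P_{l,j}:l\leq k\}$ affinely span
$\mathbb Q[T]_{\leq2k}$. Suppose that $\mathcal P$ contains
$P_-=P_{k,i_-}$ and $P_+=P_{k,i_+}$, and that $i_-<i<i_+$. Then, for
either sign, there are integers $n_P\geq0$ such that
\[
\sum_{P\in\mathcal P}n_P=B^2,\qquad
\sum_{P\in\mathcal P}n_PP(B)=P_{k+1,i}(B)\pm\kappa .
\]
\end{lemma}
\begin{proof}
Begin with $n_P=B\lfloor\sqrt B\rfloor$ for $P\neq P_-$, and choose
$n_{P_-}$ so that the sum is $B^2$. Put
\[
R=P_{k+1,i}(B)\pm\kappa-\sum n_PP(B),\qquad\Delta=P_+(B)-P_-(B).
\]
Then $R=(i-i_-+o(1))B^{2k+2}$ and $\Delta=(i_+-i_-+o(1))B^{2k}$.

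Modulo $L$, we have $R\equiv P_{k+1,i}(0)\pm\kappa$ and
$\Delta\equiv P_+(0)-P_-(0)$. By (b) and the choice of $\kappa$, there is
an integer $t_0$ with $R\equiv t_0\Delta\pmod L$. Choose
$t\equiv t_0\pmod L$ with $0\leq R-t\Delta<L\Delta$, and transfer $t$ from
$n_{P_-}$ to $n_{P_+}$. Since $t/B^2$ tends to
$(i-i_-)/(i_+-i_-)\in(0,1)$, all the $n_P$ are now at least
$B\lfloor\sqrt B\rfloor$.

As $\Delta<B^{2k+1}$, the remaining error can be written
\[
R-t\Delta=\sum_{j\leq2k}r_jLB^j,\qquad0\leq r_j<B .
\]
For each $j$, add $r_j$ times the fixed combination for $LT^j$. This
removes the error and preserves $\sum n_P$. It changes each $n_P$ by
$O(B)$, so they all stay positive.
\end{proof}

Take $2K^2$ variables $x_{k,i}$ and $y_{k,i}$, and let $X$ give them the
weights $P_{k,i}(B)$ and $-P_{k,i}(B)$. For a set $S$ of variables, let
$S^*$ be the set of variables $z$ such that $z$ times some monomial of
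degree $d-1$ in $S$ has weight $\kappa$.

\begin{lemma}\label{count}
For every $S$ we have $|S^*|\geq|S|-10K$.
\end{lemma}
\begin{proof}
Let $S_x$ be the set of $x$-variables in $S$, identified with their
polynomials. We show that $S^*$ contains at least $|S_x|-5K$ of the
$y$-variables. The same argument with $x$ and $y$ exchanged then finishes
the proof.

Call $k$ the \emph{row} of $P_{k,i}$. Say that row $k$ is \emph{full} if
the elements of $S_x$ in rows $\leq k$ affinely span
$\mathbb Q[T]_{\leq2k}$. By (c), an element of $S_x$ in a row that is not
full lies outside the affine span of the earlier elements of $S_x$. So
such rows contain at most $2K+2$ elements of $S_x$ in total. Row $K$
contains at most $K$.

Suppose that a full row $k<K$ contains $e$ elements of $S_x$. By Lemma
\ref{digits}, $S^*$ contains at least $e-2$ of the variables $y_{k+1,i}$.
The total loss is thus at most $(2K+2)+K+2(K-1)=5K$.
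\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Q=\sum x_{k,i}y_{k,i}$, a smooth quadric of weight $0$. Let $F$ be a
general form of degree $d$ and weight $\kappa$, and put $M=\{Q=F=0\}$. We
bound the set of nonzero points $z$ with $Q=F=0$ and $dF=\tau\,dQ$ for
some $\tau\in\mathbb C$. Let $O_S$ be the set of points whose nonzero
coordinates are exactly those in $S$.

If some monomial of degree $d$ in $S$ has weight $\kappa$, then the linear
system of the $F$ has no base point in $O_S$. By Bertini's theorem, $O_S$
contains no such $z$.

Otherwise $S^*\cap S=\emptyset$. Fix $z\in O_S$ and $\tau$. The equations
$\partial F/\partial v=\tau\,\partial Q/\partial v$ at $z$, for
$v\in S^*$, involve disjoint nonempty sets of coefficients of $F$. So they
impose $|S^*|$ independent conditions on $F$. For general $F$, the pairs
$(z,\tau)$ satisfying them form a set of dimension at most
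$|S|+1-|S^*|$, which is at most $10K+1$ by Lemma \ref{count}.

Hence the Jacobian of $(Q,F)$ drops rank on a subset of $M$ of dimension
at most $10K$. For $K\geq6$ we have $10K\leq(2K^2-3)-2$, so $M$ is a
normal complete intersection of dimension $2K^2-3$. Finally,
$\rho_2-\rho_1=\kappa/d\neq0$.
\end{proof}

\end{document}
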